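# The exact speed of viral plaques

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spreading speed of a lytic virus in the classical reaction-diffusion models of plaque growth with adsorption. The result holds in every dimension, for a general latent period, and for hosts that may move, reproduce or recover. The speed is the linear one if and only if the adsorption rate does not exceed an explicit critical value. Beyond that value it is given by a closed formula in which the adsorption rate does not appear. This identifies the speed in the model of Jones, Smith, Thieme and Röst, who obtained an interval of possible values, and gives the exact range of validity of the linear prediction of Yin and McCaskill. For immobile hosts and supercritical adsorption, we also prove that the slowest traveling wave is unique and that the solution converges to it, with a phase computed explicitly from the inoculum.

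## 1 Introduction

The subject of this paper is the system

$$
\begin{cases}
\partial_tV=d\Delta V-\alpha V-\kappa\, bV+\kappa\,\mathcal N[bV],\\
\partial_tb=D\Delta b-bV+g,
\end{cases}
\qquad t>0,\ x\in\mathbb R^N, \tag{1.1}
$$

which describes a virus invading a population of host cells. Here $b$ is the density of susceptible hosts relative to its initial value, and $V$ is the density of free virus multiplied by the adsorption constant. A virus decays at rate $\alpha$ and is adsorbed at rate $\kappa b$. The term $g\ge0$ is a supply of susceptible hosts, due to reproduction or recovery. The release of virus by infected cells is given by

$$
\mathcal N[F](t,\cdot)=\int_{(0,t]}P_{\delta a}F(t-a,\cdot)\,\nu(\mathrm da),\qquad P_h=e^{h\Delta}.
$$

Thus an infected cell has diffusivity $\delta$ and releases on average $\nu(\mathrm da)$ viruses at age of infection $a$. For instance, suppose that the infected density solves $\partial_tI+\partial_aI=\delta\Delta I-\gamma(a)I$ with $I|_{a=0}=bV$, and that virus is released at rate $p(a)$. Then $\nu(\mathrm da)=p(a)e^{-\int_0^a\gamma}\,\mathrm da$.

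Initially there are no infected cells, and

$$
b(0,\cdot)=1,\qquad V(0,\cdot)=V_0 .
$$

We follow the invasion through the cumulative exposure

$$
u(t,x)=\int_0^tV(s,x)\,\mathrm ds .
$$

The difficulty of (1.1) is that $b$ enters the first equation with both signs. Hosts produce the virus, but they also trap it. When they are depleted, the virus reproduces less and moves more freely. The linearization at $b=1$ therefore need not dominate the system, and need not predict its speed.

### 1.1 Assumptions and main results

**Hypothesis (H1) – Life cycle of the virus.** *We have $d,\kappa>0$ and $\alpha,\delta,D\ge0$. The measure $\nu$ on $(0,\infty)$ is nonnegative, and the set where*
$$
L(q)=\int_0^\infty e^{-qa}\,\nu(\mathrm da)
$$
*is finite is an open interval containing $0$. The burst size $\beta=L(0)$ satisfies $\kappa\beta>\kappa+\alpha$.*

Point masses, compactly supported measures and gamma distributions are allowed. The last condition says that the basic reproduction number exceeds one.

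**Hypothesis (H2) – Host dynamics.** *The function $g(t,x)$ is measurable, nonnegative and bounded. The pair $(V,b)$ is a mild solution of (1.1) with $V\ge0$ and $0\le b\le1$, and $V$ is bounded on each strip $[0,t]\times\mathbb R^N$.*

The supply $g$ may depend on the solution in any way. Examples are $g=0$, logistic growth $g=g_0b(1-b)$, and the desorption term described below.

**Hypothesis (H3) – The inoculum.** *The function $V_0\not\equiv0$ is nonnegative, Lipschitz and compactly supported.*

The linearization at $b=1$ has the solution $e^{st-\lambda x_1}$ when

$$
\mathcal D(\lambda,s):=s+\alpha-d\lambda^2+\kappa\bigl(1-L(s-\delta\lambda^2)\bigr)=0 .
$$

This equation has a unique real root $s=\sigma(\lambda)$, and the linear speed is

$$
c_{\rm lin}=\min_{\lambda>0}\frac{\sigma(\lambda)}{\lambda}.
$$

Define $r>0$ by $L(r)=1$, and let $T=-L'(r)$. These are the growth rate and the generation time of a virus that is adsorbed as soon as it is released. When $d>\delta$, set

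$$
\lambda_p=\sqrt{\frac{r+\alpha}{d-\delta}},\qquad c_p=\frac{dr+\delta\alpha}{\sqrt{(d-\delta)(r+\alpha)}} .
$$

The critical adsorption rate is

$$
\kappa_c=\frac{dr+(2d-\delta)\alpha}{T\,\bigl(dr-\delta(2r+\alpha)\bigr)}\quad\text{if }dr>\delta(2r+\alpha),\qquad \kappa_c=+\infty\quad\text{otherwise}.
$$

**Theorem 1.1 (Spreading speed).** *Assume (H1)–(H3), and let*
$$
c_*=\begin{cases}c_{\rm lin}&\text{if }\kappa\le\kappa_c,\\ c_p&\text{if }\kappa>\kappa_c.\end{cases}
$$
*There is $\varepsilon_0>0$ such that:*

*(i) for every $c>c_*$, $\displaystyle\lim_{t\to\infty}\sup_{|x|\ge ct}\,(u+V+1-b)(t,x)=0$;*

*(ii) for every $0<c<c_*$, $\displaystyle\liminf_{t\to\infty}\inf_{|x|\le ct}u(t,x)\ge\varepsilon_0$.*

*Moreover, $c_*>c_{\rm lin}$ whenever $\kappa>\kappa_c$.*

We shall see that $c_p$ is the value of $c_{\rm lin}$ at $\kappa=\kappa_c$. Hence the true speed is the linear speed with $\kappa$ replaced by $\min(\kappa,\kappa_c)$. It never depends on $D$ or $g$. Here are three special cases.

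*Fixed latent period* [10, 13]. Take $D=\delta=\alpha=0$, $g=0$, and let $\nu$ be a point mass $\beta$ at $a=\tau$. The speed is linear if and only if $\kappa\tau\le1$, and

$$
c_*=\sqrt{\frac{d\ln\beta}{\tau}}\qquad\text{for all }\kappa\tau\ge1 .
$$

This is an exact form of the scaling $\sqrt{d/\tau}$ proposed by Koch [15].

*Reversible adsorption* [17]. The Yin–McCaskill scheme is $V+B\rightleftharpoons I\to YV$, with rate constants $k_1,k_{-1},k_2$, yield $Y>1$ and immobile hosts of initial density $B_0$. It corresponds to $D=\delta=\alpha=0$, $\kappa=k_1B_0$, $g=k_{-1}I/B_0$ and $\nu(\mathrm da)=(k_{-1}+Yk_2)e^{-(k_{-1}+k_2)a}\mathrm da$. The speed is linear if and only if $k_1B_0\le k_{-1}+Yk_2$. Otherwise it equals $\sqrt{dk_2(Y-1)}$, although $c_{\rm lin}\to0$ as $k_1\to\infty$.

*Motile hosts with logistic growth.* With $D,\delta>0$ and a fixed latent period, (1.1) is the marine phage model of Gourley and Kuang [7], without density-dependent phage mortality. Their simulations pointed to the linear speed. For (1.1), this prediction is correct for all $\kappa$ precisely when $\delta(2r+\alpha)\ge dr$.

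Our other results concern the Petri dish case $D=\delta=0$, $g=0$. Then $b=e^{-u}$, $\lambda_p^2=(r+\alpha)/d$ and $c_p=r/\lambda_p$. Extend $u$ by $0$ for $t<0$ and put $f(u)=1-e^{-u}$. Integration of (1.1) in time gives

$$
\mathcal Au:=\partial_tu-d\Delta u+\alpha u+\kappa f(u)-\kappa\,\nu*f(u)=V_0\mathbf 1_{t>0}, \tag{1.2}
$$

where $\nu*$ denotes convolution in time. A *traveling wave* of speed $c>0$ is a positive $C^2$ function $\psi$ such that $\psi(-\infty)=0$ and $\mathcal A[\psi(t-x_1/c)]=0$. When $\alpha>0$, let $u_\infty$ be the positive root of $\alpha u=\kappa(\beta-1)f(u)$. When $\alpha=0$, let $u_\infty=+\infty$.

**Theorem 1.2 (The slowest wave).** *Assume (H1), $D=\delta=0$, $g=0$ and $\kappa>\kappa_c$. There is no traveling wave of speed $0<c<c_p$. There is exactly one of speed $c_p$, up to translation. Its profile $\varphi$ is nondecreasing, tends to $u_\infty$ at $+\infty$, and can be normalized by*
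$$
\int_{\mathbb R}e^{-rt}\varphi(t)\,\mathrm dt=1 .
$$

**Theorem 1.3 (Convergence with explicit phase).** *Under the same assumptions and (H3), let*
$$
w=(\lambda_p^2-\Delta)^{-1}V_0,\qquad \Theta(x)=-\frac1r\ln\frac{w(x)}{rd}.
$$
*Then*
$$
\lim_{|x|\to\infty}\ \sup_{t\ge0}\ \bigl|b(t,x)-e^{-\varphi(t-\Theta(x))}\bigr|=0 .
$$

The classical asymptotics of the Green function of $\lambda_p^2-\Delta$ give, uniformly in the unit vector $e$,

$$
w(Re)=\frac{1+o(1)}{2\lambda_p}\Bigl(\frac{\lambda_p}{2\pi R}\Bigr)^{\frac{N-1}2}e^{-\lambda_pR}\int e^{\lambda_p e\cdot y}V_0(y)\,\mathrm dy\qquad(R\to\infty). \tag{1.3}
$$

Consequently, for each level in $(e^{-u_\infty},1)$, the edge of the plaque in the direction $e$ lies at distance

$$
c_pt-\frac{N-1}{2\lambda_p}\ln t+\frac1{\lambda_p}\ln\int e^{\lambda_pe\cdot y}V_0(y)\,\mathrm dy+\text{const}+o(1),
$$

where the constant depends neither on $e$ nor on $V_0$.

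### 1.2 What was known, and what is added?

Yin and McCaskill [17] computed plaque speeds by linearization at the leading edge. The work closest to ours is that of Jones, Smith, Thieme and Röst [13], on immobile hosts with a fixed latent period. They reduced the system to a scalar equation, established an interval of possible spreading speeds, constructed traveling waves, and reported that linear determinacy breaks down for some parameters. Distributed latent periods were studied in [11, 12]; the variant in [11] has a single spreading speed. Hunter et al. [10] located a transition from pulled to pushed plaques numerically and attributed it to the trapping of virus in host cells. The transition is hard to resolve in this way: for $\beta=50$ and $\kappa\tau=1.5$, the excess of $c_*$ over $c_{\rm lin}$ is still below one per cent.

The upper bound in Theorem 1.1 is elementary, and we do not claim it as new in the setting of [12, 13]. To our knowledge, the matching lower bound for $\kappa>\kappa_c$, and with it the exact criterion for linear determinacy, is new even there. So are Theorems 1.2 and 1.3, apart from the existence of waves. Theorem 1.1 also covers desorption and motile or growing hosts, where the reduction (1.2) is unavailable. Its proof uses no comparison principle for the nonlinear system.

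Several ingredients have precedents. Time-integrated densities are a standard route to a monotone equation in spatial epidemics; see [16], the age-structured formulation in [5], and [13] for (1.2). Explicit nonlinear minimal wave speeds were found by Hilhorst, King and Röger [8] in a model of tissue degradation. Giletti, Izuhara and Monobe [6] found, for another system, a minimal wave speed that follows the linear one up to its maximum and then stays constant. Speeds located at the crossing of two dispersion curves occur in anomalous spreading [9]. Exponential moments and Laplace transforms in time have been used to locate fronts in [1, 2]. Lower bounds at the linear speed for non-monotone predator-prey systems are proved by contradiction in [4]. Finally, Section 5 uses Kato's inequality [14] and the link between order preservation, conservation and $L^1$ contraction [3], with the integral taken over time.

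**Outline.** Section 2 collects preliminary estimates. Section 3 studies exponential moments and proves the identity that determines $c_p$. Theorem 1.1 is proved in Section 4, and Theorems 1.2 and 1.3 in Section 5.

## 2 Preliminary results: dispersion relation, a priori bounds and local growth

We assume (H1)–(H3) from now on. The letters $C$ and $\varepsilon$ denote positive constants that may change from line to line. They never depend on $t$, $x$ or the unit vector $e$. We write $G_h$ for the kernel of $P_h$, and

$$
m(t,x)=\int_{B(x,1)}V(t,y)\,\mathrm dy .
$$

### 2.1 The dispersion relation

**Lemma 2.1.** *(a) The function $\sigma$ is even, analytic and strictly convex, with $\sigma(0)>0$. The quotient $\sigma(\lambda)/\lambda$ has a unique minimizer $\lambda_{\rm lin}>0$ and is strictly decreasing on $(0,\lambda_{\rm lin}]$. Moreover $\sigma'(\lambda_{\rm lin})=c_{\rm lin}$.*

*(b) We have $\kappa>\kappa_c$ if and only if $d>\delta$ and $\lambda_p<\lambda_{\rm lin}$. In that case $c_p>c_{\rm lin}$.*

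*(c) Let $\lambda_*=\lambda_p$ if $\kappa>\kappa_c$, and $\lambda_*=\lambda_{\rm lin}$ otherwise. Then $\sigma(\lambda_*)=\lambda_*c_*$ and $L(\lambda_*c_*-\delta\lambda_*^2)\ge1$.*

*Proof.* By (H1), $L$ decreases from $+\infty$ to $0$ on its domain. Hence $\mathcal D(\lambda,\cdot)$ increases from $-\infty$ to $+\infty$, and $\sigma$ is well defined, even and analytic. Its epigraph $\{\mathcal D\ge0\}$ is convex, because $e^{(\delta\lambda^2-s)a}$ is convex in $(\lambda,s)$. We also have $\sigma(\lambda)\ge d\lambda^2-\alpha-\kappa$ and $\mathcal D(0,0)<0$. This gives (a). Implicit differentiation yields

$$
\sigma'(\lambda)=2\lambda\,d_\lambda,\qquad d_\lambda=\frac{d-\delta\kappa L'(q)}{1-\kappa L'(q)}>0,\qquad q=\sigma(\lambda)-\delta\lambda^2. \tag{2.1}
$$

Next, observe that

$$
\mathcal D(\lambda,r+\delta\lambda^2)=r+\alpha-(d-\delta)\lambda^2 . \tag{2.2}
$$

If $d>\delta$, it follows that, whatever the value of $\kappa$,

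$$
\sigma(\lambda_p)=r+\delta\lambda_p^2=d\lambda_p^2-\alpha=\lambda_pc_p. \tag{2.3}
$$

The inequality $\lambda_p<\lambda_{\rm lin}$ means $\lambda_p\sigma'(\lambda_p)<\sigma(\lambda_p)$. By (2.1) and (2.3), this reads $\kappa T(r-\delta\lambda_p^2)>d\lambda_p^2+\alpha$, that is, $\kappa>\kappa_c$. This proves (b). At $\kappa=\kappa_c$ the tangent to $\sigma$ at $\lambda_p$ passes through the origin, so that $c_{\rm lin}=c_p$.

In all cases the right-hand side of (2.2) is nonnegative at $\lambda_*$. Thus $\sigma(\lambda_*)-\delta\lambda_*^2\le r$, which gives (c). ∎

### 2.2 A priori bounds

For given $b$, the equation for $V$ is linear with bounded coefficients. Its Picard iteration shows that $e^{\xi\cdot x}V$ is bounded on strips for every $\xi\in\mathbb R^N$. In particular, all exponential moments of $V$ are finite.

Since $V(t+h)\ge e^{-(\alpha+\kappa)h}P_{dh}V(t)$, there is $C_1$ such that

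$$
\min\{V(t+h,y),\,m(t+h,y)\}\ge e^{-C_1(h+|x-y|^2/h)}\,m(t,x)\qquad(h\ge1). \tag{2.4}
$$

Since $g\ge0$, we also have

$$
1-b(t)\le\int_0^tP_{D(t-s)}(bV)(s)\,\mathrm ds. \tag{2.5}
$$

**Lemma 2.2.** *Let $s\ge0$ and $\xi\in\mathbb R^N$ satisfy $L(s-\delta|\xi|^2)<\infty$, and set $Z=e^{\xi\cdot x-st}V$. Then*
$$
\sup_{[0,t_1]\times\mathbb R^N}Z\le C\Bigl(1+\sup_{t\le t_1,\,x}\int_{B(x,1)}Z(t,y)\,\mathrm dy\Bigr),
$$
*with $C$ independent of $t_1$ and of the direction of $\xi$.*

*Proof.* Call the two suprema $S$ and $M$. We know that $S<\infty$. For $0<h\le\min(1,t)$,

$$
V(t)\le P_{dh}V(t-h)+\kappa\int_0^hP_{dh'}\,\mathcal N[bV](t-h')\,\mathrm dh'.
$$

Since $e^{\xi\cdot x-st}\mathcal N[bV]\le L(s-\delta|\xi|^2)S$, we get

$$
Z(t)\le C_hM+\kappa h\,e^{d|\xi|^2}L(s-\delta|\xi|^2)\,S.
$$

For $t<h$ we start from time $0$, and obtain the same bound with a constant in place of $C_hM$. Now fix $h$ so small that the coefficient of $S$ is at most $1/2$. ∎

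**Lemma 2.3.** *For all $t\ge0$ and $x\in\mathbb R^N$,*
$$
\int_t^{t+1}\!\!\int_{B(x,1)}bV\le C,\qquad V(t,x)\le C(1+t), \tag{2.6}
$$
$$
m(t,x)\ge\varepsilon\,(1+t)^{-2N}\min\{1,V(t,x)\}^{N+1}. \tag{2.7}
$$

*Proof.* Let $\omega(x)=\exp(-\sqrt{1+|x|^2})$. Then $|\Delta\omega|\le C\omega$, and so $P_h\omega\le e^{Ch}\omega$. Convolving the equation for $b$ with $\omega$ gives

$$
\int_t^{t+1}\omega*(bV)(s,x)\,\mathrm ds\le C, \tag{2.8}
$$

which contains the first bound. Next,

$$
V(t)\le P_{dt}V_0+\kappa\int_{(0,t]}\int_0^{t-a}P_{dh+\delta a}(bV)(t-a-h)\,\mathrm dh\,\nu(\mathrm da).
$$

For $h\in[n,n+1]$ and $F\ge0$ we have $\omega*P_{dh+\delta a}F\le CP_{dn+\delta a}(\omega*F)$. By (2.8), each unit interval of $h$ therefore contributes at most $C$ to $\omega*V(t)$. Hence $m\le C(1+t)$, and Lemma 2.2 with $\xi=0$, $s=0$ gives the second bound. Duhamel's formula then yields $|\nabla V|\le C(1+t)^2$, and (2.7) follows. ∎

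### 2.3 Growth among undepleted hosts

**Lemma 2.4.** *Let $0\le c<c_{\rm lin}$. There are $\ell,\rho\ge1$ and $\eta>0$ such that, for all $t$, $x$ and $e$,*
$$
\int_t^{t+\ell}\!\!\int_{B(x,\rho)}(1-b)\le\eta\quad\Longrightarrow\quad m(t+\ell,x+c\ell e)\ge2\,m(t,x).
$$

*Proof.* **Step 1: choice of $\ell$.** The fundamental solution of the equation for $V$ with $b\equiv1$ is given by the Duhamel series

$$
\Gamma(t,z)=\sum_{n\ge0}\int_{[0,t)}e^{-(\alpha+\kappa)(t-a)}\frac{(\kappa(t-a))^n}{n!}\,G_{d(t-a)+\delta a}(z)\,\nu^{*n}(\mathrm da).
$$

It is radial and nonincreasing in $|z|$. Let $\Gamma_c(t)$ be its value at $|z|=ct+2$. We claim that $\Gamma_c$ is unbounded on $[1,\infty)$.

Choose $\lambda\in[0,\lambda_{\rm lin})$ with $\sigma'(\lambda)=c$. Write $\sigma=\sigma(\lambda)$ and $q=\sigma-\delta\lambda^2$, and fix $0<\varepsilon<\sigma-\lambda c$. Let $(A_h)_{h\ge0}$ be the compound Poisson process with jump measure $\kappa e^{-qa}\nu(\mathrm da)$. Put $t_h=h+A_h$ and $\Sigma_h=dh+\delta A_h$. Substituting $h=t-a$ and using $\mathcal D(\lambda,\sigma)=0$, we obtain

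$$
\int_1^\infty e^{-\varepsilon t}\Gamma_c(t)\,\mathrm dt\ge\int_1^\infty\mathbb E\Bigl[e^{(\sigma-\varepsilon)t_h-\lambda^2\Sigma_h}\,G_{\Sigma_h}\bigl((ct_h+2)e\bigr)\Bigr]\mathrm dh .
$$

By the law of large numbers, $A_h/h\to-\kappa L'(q)$ almost surely, so that $\Sigma_h/t_h\to d_\lambda$. By (2.1), the logarithm of the quantity in brackets, divided by $t_h$, tends to

$$
\sigma-\varepsilon-\lambda^2d_\lambda-\frac{c^2}{4d_\lambda}=\sigma-\varepsilon-\lambda c>0.
$$

The expectation thus tends to infinity by Fatou's lemma, which proves the claim. We fix $\ell\ge1$ with $|B(0,1)|\,\Gamma_c(\ell)\ge3$.

**Step 2: perturbation.** For $y\in B(x,1)$, let $\Gamma_y(h,z)$ solve

$$
\partial_h\Gamma_y=d\Delta\Gamma_y-(\alpha+\kappa)\Gamma_y+\kappa\,\mathcal N[b(t+\cdot)\Gamma_y],
$$

starting from the unit mass at $y$. Comparing Duhamel series gives $0\le\Gamma_y(h,z)\le\Gamma(h,z-y)$ and

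$$
V(t+\ell,z)\ge\int_{B(x,1)}\Gamma_y(\ell,z)\,V(t,y)\,\mathrm dy .
$$

Write $\Gamma-b\Gamma_y=(1-b)\Gamma+b(\Gamma-\Gamma_y)$ and apply Gronwall's lemma. This gives

$$
\|\Gamma(\ell,\cdot-y)-\Gamma_y(\ell)\|_{L^1}\le\kappa\beta e^{\kappa\beta\ell}\int_0^\ell\!\!\int\bigl(1-b(t+h,z)\bigr)\Gamma(h,z-y)\,\mathrm dz\,\mathrm dh .
$$

For any $M>0$, the double integral is at most

$$
\iint_{|z|>\rho-1}\Gamma+\iint_{\Gamma>M}\Gamma+M\eta,
$$

where the integrals are over $0<h<\ell$. Since $\Gamma\in L^1((0,\ell)\times\mathbb R^N)$, we can choose $\rho$ and $M$ large, and then $\eta$ small, so that the $L^1$ distance is at most $1$. The mass of $\Gamma_y(\ell)$ in $B(x+c\ell e,1)$ is then at least $2$, and the lemma follows. ∎

## 3 Analysis of the exponential moments

For $\lambda>0$ and a unit vector $e$, let

$$
v_\lambda(t)=\int e^{\lambda e\cdot x}V\,\mathrm dx,\qquad j_\lambda(t)=\int e^{\lambda e\cdot x}\,bV\,\mathrm dx\le v_\lambda(t).
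$$

These functions satisfy

$$
v_\lambda'=(d\lambda^2-\alpha)v_\lambda-\kappa j_\lambda+\kappa\int_{(0,t]}e^{\delta\lambda^2a}j_\lambda(t-a)\,\nu(\mathrm da).
$$

Multiply by $e^{-st}$ and integrate. Whenever $L(s-\delta\lambda^2)<\infty$, we find

$$
e^{-st}v_\lambda(t)+\mathcal D(\lambda,s)\int_0^te^{-st'}v_\lambda\,\mathrm dt'\le v_\lambda(0)+\kappa\bigl(1-L(s-\delta\lambda^2)\bigr)\int_0^te^{-st'}(v_\lambda-j_\lambda)\,\mathrm dt'. \tag{3.1}
$$

### 3.1 Bounds ahead of the front

**Proposition 3.1.** *Let $0<\gamma\le\lambda_*$ with $D\gamma\le c_*$. Then*
$$
v_{\lambda_*}(t)\le Ce^{\lambda_*c_*t},\qquad V\le Ce^{-\lambda_*(|x|-c_*t)},\qquad 1-b\le C(1+t)^2e^{-\gamma(|x|-c_*t)} .
$$

*Proof.* Take $\lambda=\lambda_*$ and $s=\lambda_*c_*$ in (3.1). By Lemma 2.1(c), $\mathcal D$ vanishes and the last term is nonpositive. This is the first bound. The second follows from Lemma 2.2, since $e$ is arbitrary.

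Together with (2.6), it gives $V\le C(1+t)e^{-\gamma(e\cdot x-c_*t)}$ for every $e$. Insert this into (2.5), use $D\gamma^2\le\gamma c_*$, and take $e=x/|x|$. ∎

Above the critical adsorption rate, the leading edge is strictly steeper.

**Proposition 3.2.** *If $\kappa>\kappa_c$, there is $\gamma>0$ such that*
$$
V(t,x)\le C(1+t)^3e^{-(\lambda_p+\gamma)(|x|-c_pt)} .
$$

*Proof.* Choose $\gamma$ as in Proposition 3.1, and so small that $\mu=\lambda_p+\gamma<\lambda_{\rm lin}$. Then $\sigma(\mu)<\mu c_p$ by Lemma 2.1, so that $\mathcal D(\mu,\mu c_p)>0$. By Proposition 3.1,

$$
v_\mu-j_\mu=\int e^{\mu e\cdot x}(1-b)V\,\mathrm dx\le C(1+t)^2e^{\gamma c_pt}\,v_{\lambda_p}(t)\le C(1+t)^2e^{\mu c_pt}.
$$

Thus (3.1) with $s=\mu c_p$ gives $v_\mu(t)\le C(1+t)^3e^{\mu c_pt}$. Lemma 2.2 concludes the proof. ∎

### 3.2 An exact identity

At the rate $\lambda_pc_p$, the delayed offspring of a virus exactly compensate for its adsorption. This makes a Laplace transform of the solution computable, whatever the function $b$. Write $\widehat F(x)=\int_0^\infty e^{-\lambda_pc_pt}F(t,x)\,\mathrm dt$.

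**Proposition 3.3.** *Let $\kappa>\kappa_c$. Then $\widehat V(x)\le C(1+|x|)e^{-\lambda_p|x|}$, and*
$$
d\,\widehat V+\kappa\,K*\widehat{bV}=w:=(\lambda_p^2-\Delta)^{-1}V_0, \tag{3.2}
$$
*where*
$$
K=\int_0^\infty e^{-ra}\int_0^{\delta a}e^{-\lambda_p^2h}\,G_h\,\mathrm dh\,\nu(\mathrm da)\ge0 .
$$
*The kernel $K$ vanishes if $\delta=0$, and $\int K(z)e^{\lambda'|z|}\,\mathrm dz<\infty$ for some $\lambda'>\lambda_p$.*

*Proof.* To bound $\widehat V$, use Proposition 3.1 for $t\le|x|/c_p$ and (2.6) for later times.

Take the Laplace transform in $t$, and the Fourier transform $\mathcal F$ in $x$, of the equation for $V$. With $Q=\lambda_p^2+|k|^2$, the identities (2.3) give

$$
dQ\,\mathcal F\widehat V(k)=\mathcal FV_0(k)+\kappa\bigl(L(r+\delta Q)-1\bigr)\mathcal F\widehat{bV}(k).
$$

Since $L(r)=1$, we have $L(r+\delta Q)-1=-Q\,\mathcal FK(k)$. Dividing by $Q$ yields (3.2).

Finally, $\int Ke^{\xi\cdot z}\,\mathrm dz\le\delta\int a\,\nu(\mathrm da)<\infty$ whenever $\delta(|\xi|^2-\lambda_p^2)\le r$. This implies the last assertion. ∎

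## 4 The spreading speed – Proof of Theorem 1.1

Statement (i) follows from Proposition 3.1, and the final assertion from Lemma 2.1(b). For (ii), we first show that a subexponentially small amount of virus reaches every point on time. We then show that it grows to a fixed size.

### 4.1 Arrival of a small amount of virus

**Proposition 4.1.** *Let $0<c<c_*$. For every $x$ with $R=|x|$ large enough, there is $t\le R/c+CR^{3/4}$ such that $m(t,x)\ge e^{-CR^{3/4}}$.*

*Proof.* By (2.7), followed by (2.4) with $h=R^{3/4}$, it suffices to find $(t,y)$ with

$$
t\le R/c+CR^{3/4},\qquad|y-x|\le CR^{3/4},\qquad V(t,y)\ge e^{-CR^{3/4}}. \tag{4.1}
$$

**The case $\kappa>\kappa_c$.** By (3.2), $w(x)\le d\widehat V(x)+\kappa K*\widehat V(x)$. By the bounds in Proposition 3.3,

$$
\int_{|z|>R^{2/3}}K(z)\widehat V(x-z)\,\mathrm dz\le Ce^{-\lambda_pR-\varepsilon R^{2/3}},
$$

which is $o(w(x))$ by (1.3). Hence there is $y$ with $|y-x|\le R^{2/3}$ and

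$$
\widehat V(y)\ge\varepsilon w(x)\ge e^{-\lambda_p|y|-CR^{2/3}} .
$$

Let $J$ be the interval $|t-|y|/c_p|\le R^{3/4}$. Before $J$, Proposition 3.2 gives

$$
e^{-\lambda_pc_pt}V(t,y)\le C(1+t)^3e^{-\lambda_p|y|}e^{-\gamma(|y|-c_pt)}.
$$

After $J$, we use $V\le C(1+t)$. The times outside $J$ therefore contribute at most $Ce^{-\lambda_p|y|-\varepsilon R^{3/4}}$ to $\widehat V(y)$. For large $R$, this is less than half of $\widehat V(y)$. So some $t\in J$ satisfies $V(t,y)\ge e^{-CR^{3/4}}$, and (4.1) holds.

**The case $\kappa\le\kappa_c$.** Now $c<c_{\rm lin}$. Take $\ell,\rho,\eta$ from Lemma 2.4, and write $x=Re$ and $h=R^{2/3}$. Say that $X\in[0,R]$ is *reached* if

$$
V(t,y)\ge R^{-2}\quad\text{for some }t\le X/c\text{ and }|y-Xe|\le h .
$$

The reached points form a closed set, which contains $0$ for large $R$. Let $\bar X$ be the largest one, and $(\bar t,\bar y)$ a corresponding point. It suffices to show that $R-\bar X\le Ch$, because $(\bar t,\bar y)$ then satisfies (4.1).

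For $n\ge0$, put

$$
t_n=\bar t+h+n\ell,\qquad X_n=\bar X+2ch+nc\ell .
$$

Then $t_n+\ell\le X_n/c$ for large $R$. By (2.7) and (2.4), $m(t_0,X_0e)\ge e^{-Ch}$.

If $X_n\le R$, then $X_n$ is not reached. By (2.5), (2.6) and the Gaussian tail bound,

$$
1-b\le\frac Rc\Bigl(R^{-2}+CR\,e^{-\varepsilon R^{1/3}}\Bigr)\quad\text{on }[0,X_n/c]\times B(X_ne,\rho).
$$

For large $R$, Lemma 2.4 thus applies at $(t_k,X_ke)$ for every $k\le n$. It follows that

$$
2^{n+1}e^{-Ch}\le m(t_{n+1},X_{n+1}e)\le CR.
$$

So $X_n\le R$ forces $n\le Ch$, which means that $R-\bar X\le Ch$. ∎

### 4.2 Growth to a fixed size

*Proof of Theorem 1.1(ii).* Let $\ell,\rho,\eta$ now be given by Lemma 2.4 with speed $0$. Let $n(x)$ be the first integer $n\ge0$ such that

$$
\int_{n\ell}^{(n+1)\ell}\!\!\int_{B(x,\rho)}(1-b)>\eta, \tag{4.2}
$$

with $n(x)=\infty$ if there is none. Then

$$
m(k'\ell,x)\ge2^{k'-k}\,m(k\ell,x)\qquad\text{for }0\le k\le k'\le n(x). \tag{4.3}
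$$

**Step 1: depletion occurs on time.** Fix $c'\in(c,c_*)$, and let $R=|x|$ be large. By Proposition 4.1 and (2.4), there is $k$ with $k\ell\le R/c'+CR^{3/4}$ and $m(k\ell,x)\ge e^{-CR^{3/4}}$. If $n(x)\ge k+j$, then (4.3) and (2.6) give $2^je^{-CR^{3/4}}\le C(R+j)$. Hence $j\le CR^{3/4}$.

For $x$ in a bounded set, $m(\ell,x)$ is bounded below by (2.4), and the same argument bounds $n(x)$. Thus

$$
\ell\,n(x)\le|x|/c'+C(1+|x|^{3/4})\qquad\text{for all }x. \tag{4.4}
$$

Put $n=n(x)$, $t_x=(n+1)\ell+1$ and $M=m(t_x,x)$. We shall bound $M$ from below, independently of $x$.

**Step 2: earlier virus near $x$ is controlled by $M$.** We claim that there are $\theta\in(0,1/2)$ and $h_0$, independent of $x$, such that

$$
m(t_x-h,y)\le Ce^{-\theta h}M\qquad\text{for }h_0\le h\le t_x,\quad|y-x|\le\theta h. \tag{4.5}
$$

Let $h_0=\max(1/\theta,\,4\ell+2)$. Choose an integer $k$ with $k\ell-(t_x-h)\in[\theta h,\theta h+\ell]$. Then $(n-k)\ell\ge h/2-2\ell-1\ge0$. Applying (2.4), then (4.3), then (2.4) again, we get

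$$
m(t_x-h,y)\le Ce^{2C_1\theta h}\,m(k\ell,x)\le Ce^{2C_1\theta h}\,2^{-h/(2\ell)}M .
$$

This proves (4.5) when $\theta$ is small.

**Step 3: distant virus cannot account for the depletion.** By (4.2) and (2.5),

$$
\eta<\ell\int_1^{t_x}\!\!\int\Psi(h,z)\,(bV)(t_x-h,x+z)\,\mathrm dz\,\mathrm dh,\qquad\Psi(h,z)=\sup_{0\le h'\le h}P_{Dh'}\mathbf 1_{B(0,\rho)}(z).
$$

We have $\Psi\le1$, and $\Psi\le e^{\gamma(\rho-|z|)+D\gamma^2h}$ for every $\gamma>0$. Choosing $D\gamma\le\theta/2$ gives $\Psi\le Ce^{-\gamma|z|/2}$ for $|z|\ge\theta h$.

Cover the region $|z|>\theta\max(h,H)$ by unit cylinders and use the first bound in (2.6). The contribution of this region tends to $0$ as $H\to\infty$, uniformly in $x$. Fix $H\ge h_0$ so that it is at most $\eta/2$.

In the remaining region we use $\Psi\,bV\le V$. For $1\le h\le H$ and $|y-x|\le\theta H$, (2.4) gives $m(t_x-h,y)\le C_HM$. For $h\ge H$ we have (4.5). Therefore

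$$
\frac\eta2\le\Bigl(C_H+C\int_H^\infty h^Ne^{-\theta h}\,\mathrm dh\Bigr)M,
$$

and $M$ is bounded below independently of $x$ and $c$.

By (2.4), there is then $\varepsilon_0>0$ such that $V(t,x)\ge\varepsilon_0$ for $t\in[t_x+1,t_x+2]$. Hence $u(t,x)\ge\varepsilon_0$ for $t\ge t_x+2$. By (4.4), this condition holds for all $|x|\le ct$ once $t$ is large. ∎

## 5 Traveling waves

In this section $D=\delta=0$, $g=0$ and $\kappa>\kappa_c$. We write $\lambda=\lambda_p$, so that $d\lambda^2=r+\alpha$ and $\lambda c_p=r$. Since $\widehat V=r\widehat u$, the identity (3.2) becomes

$$
\widehat u(x)=\int_{\mathbb R}e^{-rt}u(t,x)\,\mathrm dt=\frac{w(x)}{rd}=e^{-r\Theta(x)}. \tag{5.1}
$$

### 5.1 Localization in time and a contraction property

**Lemma 5.1.** *There are $C_0,\varepsilon_1>0$ such that*
$$
u(t,x)\le\Phi(t-\Theta(x)),\qquad\text{where }\Phi(\zeta)=C_0\,e^{r\zeta-\varepsilon_1|\zeta|}.
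$$

*Proof.* By (1.3), $\widehat u$ is bounded above and below by positive multiples of $(1+|x|)^{-(N-1)/2}e^{-\lambda|x|}$. Thus $\widehat u(y)\le C_\varepsilon e^{(\lambda+\varepsilon)|x-y|}\widehat u(x)$ for every $\varepsilon>0$. It follows that

$$
(\Lambda^2-\Delta)^{-1}\widehat u^{\,p}\le C\,\widehat u^{\,p}\qquad\text{whenever }\Lambda>p\lambda>0. \tag{5.2}
$$

Also $V_0\le C\widehat u^{\,p}$, since $V_0$ has compact support.

For $p>0$, the function $z_p=\int e^{-prt}u\,\mathrm dt$ is bounded by (2.6). By (1.2),

$$
(pr+\alpha-d\Delta)z_p=\frac{V_0}{pr}+\kappa\bigl(L(pr)-1\bigr)\int e^{-prt}f(u)\,\mathrm dt. \tag{5.3}
$$

As $u$ is nondecreasing in time,

$$
u(t,x)\le pr\,e^{prt}z_p(x). \tag{5.4}
$$

In particular $u\le re^{rt}\widehat u$.

First take $p=1/2$. Since $f(u)\le\min(1,re^{rt}\widehat u)$, the right-hand side of (5.3) is at most $C\widehat u^{1/2}$. Since $r/2+\alpha>d\lambda^2/4$, (5.2) gives $z_{1/2}\le C\widehat u^{1/2}$.

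Next take $p\in(1,2]$ with $p\lambda<\lambda_{\rm lin}$, and define $\Lambda>0$ by $d\Lambda^2=pr+\alpha+\kappa(1-L(pr))$. Lemma 2.1 gives $\mathcal D(p\lambda,pr)>0$, that is, $\Lambda>p\lambda$. Using $0\le u-f(u)\le u^p$, we obtain from (5.3)

$$
d(\Lambda^2-\Delta)z_p\le\frac{V_0}{pr}+\kappa\int(e^{-rt}u)^p\,\mathrm dt\le\frac{V_0}{pr}+\kappa\,(r\widehat u)^{p-1}\widehat u .
$$

So $z_p\le C\widehat u^{\,p}$ by (5.2). The lemma follows from (5.4) for these two values of $p$. ∎

By an *entire solution* we mean a continuous function $U\ge0$ on $\mathbb R\times\mathbb R^N$ with $\mathcal AU=0$ in the sense of distributions. Since $f$ is bounded, interior parabolic estimates apply to entire solutions in spite of the delay.

**Lemma 5.2.** *Let $U_1,U_2$ be entire solutions, and suppose that $t\mapsto e^{-rt}\sup_{|y|\le R}U_1(t,y)$ is integrable for each $R$. Put*
$$
Z=(U_1-U_2)_+,\qquad E(y)=\int_{\mathbb R}e^{-rt}Z(t,y)\,\mathrm dt .
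$$
*Then $\Delta E\ge\lambda^2E$ in the sense of distributions. If equality holds on $\mathbb R^N$ and $Z(t_0,y_0)>0$, then $Z>0$ on $(t_0,\infty)\times\mathbb R^N$.*

*Proof.* Let $F=(f(U_1)-f(U_2))_+$, so that $0\le F\le Z$. Kato's inequality states that $(\partial_t-d\Delta)W_+\le\mathbf 1_{W>0}(\partial_t-d\Delta)W$. Applied to $W=U_1-U_2$, it shows that

$$
\mathfrak m:=\kappa\,\nu*F-\kappa F-(\partial_t-d\Delta+\alpha)Z
$$

is a nonnegative measure.

Test $\mathfrak m$ against $e^{-rt}\chi(y)$, where $0\le\chi\in C_c^\infty(\mathbb R^N)$. The integrability assumption allows us to insert a cutoff in time and remove it. The two terms containing $F$ cancel, because $L(r)=1$. We are left with

$$
\iint e^{-rt}\chi\,\mathrm d\mathfrak m=d\int E\,(\Delta\chi-\lambda^2\chi)\,\mathrm dy,
$$

which proves the inequality. In the case of equality, $\mathfrak m=0$. Then $(\partial_t-d\Delta+\alpha+\kappa)Z\ge0$, and the strong maximum principle applies. ∎

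### 5.2 A Liouville-type result

For a unit vector $e$, let $\mathcal C_e$ be the set of entire solutions such that

$$
U(t,y)\le\Phi(t-e\cdot y/c_p),\qquad\int_{\mathbb R}e^{-rt}U(t,y)\,\mathrm dt=e^{-\lambda e\cdot y}\qquad\text{for all }t,y.
$$

**Proposition 5.3.** *The set $\mathcal C_e$ has at most one element.*

*Proof.* By parabolic estimates and dominated convergence, $\mathcal C_e$ is compact for locally uniform convergence. It is invariant under the shifts

$$
U\mapsto U(t+e\cdot z/c_p,\,y+z),\qquad z\in\mathbb R^N. \tag{5.5}
$$

Suppose that it is not empty. Choose a pair $(U_1,U_2)\in\mathcal C_e^2$ that maximizes $E(0)$, with $E$ as in Lemma 5.2. The number $H(z)=e^{\lambda e\cdot z}E(z)$ is the value of $E(0)$ for the pair shifted by $z$. Hence $H$ attains its maximum at $0$.

By Lemma 5.2, $\Delta H-2\lambda e\cdot\nabla H\ge0$. The strong maximum principle shows that $H$ is constant, so that $\Delta E=\lambda^2E$. Since $U_1$ and $U_2$ have the same weighted integral, the pair $(U_2,U_1)$ has the same function $E$.

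If $E(0)>0$, Lemma 5.2 applied to both pairs gives $U_1>U_2$ and $U_2>U_1$ for large times, which is absurd. So the maximum is $0$. By (5.5), $E\equiv0$ for every pair, and the proposition follows. ∎

### 5.3 Convergence and uniqueness – Proofs of Theorems 1.2 and 1.3

**Existence and local convergence.** Let $|x_n|\to\infty$ with $x_n/|x_n|\to e$, and put

$$
U_n(t,y)=u(\Theta(x_n)+t,\,x_n+y).
$$

By (1.3), $\Theta(x_n+y)-\Theta(x_n)\to e\cdot y/c_p$ locally uniformly. Lemma 5.1 and parabolic estimates show that $(U_n)$ is relatively compact for locally uniform convergence. Every limit is an entire solution. By (5.1) and dominated convergence, it belongs to $\mathcal C_e$.

Thus $\mathcal C_e$ has exactly one element. That element is invariant under (5.5), so it has the form $\varphi(t-e\cdot y/c_p)$. By rotation invariance, $\varphi$ does not depend on $e$. We conclude that

$$
u(\Theta(x)+t,x)\to\varphi(t)\quad\text{as }|x|\to\infty,\ \text{locally uniformly in }t. \tag{5.6}
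$$

The profile $\varphi$ is nondecreasing, with $\varphi(-\infty)=0$ and $\int e^{-rt}\varphi=1$. It is $C^2$ by its equation. Every entire solution is a supersolution of $\partial_t-d\Delta+\alpha+\kappa$, so $\varphi>0$ by the strong maximum principle.

If $\varphi(+\infty)$ is finite, it is a positive root of $\alpha u=\kappa(\beta-1)f(u)$. When $\alpha=0$ there is no such root. When $\alpha>0$ the limit is finite, because (1.2) gives $u\le(\kappa\beta+\|V_0\|_\infty)/\alpha$. In both cases $\varphi(+\infty)=u_\infty$.

**Uniform convergence.** Both sides of (5.6) are nonnegative and nondecreasing in $t$, and $b=e^{-u}$. Theorem 1.3 therefore follows once we know that

$$
A:=\limsup_{|x|\to\infty}u(+\infty,x)\le u_\infty .
$$

Only $\alpha>0$ needs an argument. In that case the bounded function $\bar u=u(+\infty,\cdot)$ satisfies

$$
\bar u=(\alpha-d\Delta)^{-1}\bigl(\kappa(\beta-1)f(\bar u)+V_0\bigr).
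$$

The kernel of $(\alpha-d\Delta)^{-1}$ is positive with mass $1/\alpha$. Hence $\alpha A\le\kappa(\beta-1)f(A)$, and $A\le u_\infty$ by concavity of $f$. This proves Theorem 1.3.

**No slower wave.** Let $\psi$ be a traveling wave of speed $0<c\le c_p$. Apply Lemma 5.2 in dimension one, with $U_1=\varphi(t-y/c_p)$ and $U_2=\psi(t-y/c)$. The function

$$
H(y)=e^{\lambda y}E(y)=\int_{\mathbb R}e^{-rt}\Bigl(\varphi(t)-\psi\bigl(t-(c^{-1}-c_p^{-1})y\bigr)\Bigr)_+\mathrm dt
$$

satisfies $0\le H<1$ and $(e^{-2\lambda y}H')'\ge0$. If $H'$ were positive somewhere, $H$ would be unbounded. So $H$ is nonincreasing. But if $c<c_p$, then $H(y)\to1$ as $y\to+\infty$ by dominated convergence, a contradiction.

**Uniqueness.** Let $c=c_p$. Both $\varphi$ and $\psi$ take all small positive values, so we may translate $\psi$ to make them agree at one point. Now $H$ is constant, and we are in the equality case of Lemma 5.2. Hence $(\varphi-\psi)_+$ is either positive everywhere or identically zero. The first alternative is excluded by our translation, so $\varphi\le\psi$.

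Then $U_2-U_1$ is a nonnegative supersolution of $\partial_t-d\Delta+\alpha+\kappa$ that vanishes along a line $t-y/c_p=\text{const}$. By the strong maximum principle, $\psi=\varphi$. This completes the proof of Theorem 1.2. ∎

## 6 Perspectives and open problems

### What is the shape of the front in the other regimes?

We have proved convergence to a wave only for $D=\delta=0$, $g=0$ and $\kappa>\kappa_c$. For $\kappa<\kappa_c$ we expect the usual delay $\frac{N+2}{2\lambda_*}\ln t$. At $\kappa=\kappa_c$, the conserved moment suggests the delay $\frac{N}{2\lambda_*}\ln t$, in line with the one-dimensional pushmi-pullyu fronts of [1]. With desorption or host growth, the identity (3.2) remains valid but Lemma 5.2 does not apply, and the shape of the front is open.

### Adsorption to infected cells

If infected cells also adsorb virus, the equation for $V$ has a second nonlinear loss term, and the cancellation in Proposition 3.3 is lost. With constant diffusivity, the simulations of [10] show only pulled fronts in that case. We do not know a proof.
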